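\documentclass[a4paper,UKenglish,cleveref,numberwithinsect]{lipics-v2021}

\usepackage{amsmath,amssymb}
\usepackage{cite}

\newcommand{\calE}{\mathcal{E}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\NP}{\textsf{NP}}
\newtheorem{question}[theorem]{Question}

\hideLIPIcs
\nolinenumbers

\title{Recognizing Subgraphs of \texorpdfstring{$k$}{k}-Connected Planar Cubic Graphs: A Short Proof}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Subgraphs of Planar Cubic Graphs: A Short Proof}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Graph algorithms analysis}
\keywords{planar graphs, cubic graphs, augmentation, edge cuts, parity}

\begin{document}

\maketitle

\begin{abstract}
Goetze, Jungeblut and Ueckerdt proved that subgraphs of $k$-connected planar cubic graphs can be recognized in polynomial time for $k \in \{1,2\}$, with or without a prescribed embedding, and that recognition is \NP-complete for $k=3$.
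We give a short and elementary proof of their entire theorem.
One splitting rule for $2$-edge-cuts replaces the SPQR-trees and their gadgets, and a parity argument replaces the algorithms for generalized factors.
As a by-product, the running time for $k=2$ and a fixed embedding drops from $\calO(n^4)$ to $\calO(n^2)$.
\end{abstract}

\section{Introduction}

No polynomial-time test for $3$-edge-colorability of planar graphs is known.
There is, however, a classical sufficient condition.
In the form due to Tait~\cite{Tait}, the Four-Color-Theorem says that $2$-connected planar cubic graphs are $3$-edge-colorable, and their subgraphs inherit the coloring.
This motivates a recognition problem.

\begin{question}\label{quest:recognition}
For $k \in \{1,2,3\}$, how hard is it to tell whether a given graph is contained in a $k$-connected planar cubic graph?
\end{question}

Following Goetze, Jungeblut and Ueckerdt~\cite{GJU24}, a \emph{$3$-augmentation} of~$G$ is a planar cubic supergraph of~$G$.
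It may have new vertices as well as new edges.
Only planar \emph{subcubic} graphs, those of maximum degree at most~$3$, can have one.
In the \emph{fixed embedding} setting the $3$-augmentation has to extend a given embedding of~$G$, while in the \emph{variable embedding} setting it does not.

\subparagraph*{Our Results.}
We give a new proof of the answer to \cref{quest:recognition} found in~\cite{GJU24}.

\begin{theorem}\label{thm:main}
Given a planar subcubic graph~$G$ on $n$ vertices and an embedding~$\calE$ of~$G$, each of the following can be constructed, or shown not to exist, within the stated time:
\begin{enumerate}
    \item\label{itm:1fix} a connected $3$-augmentation extending~$\calE$, in time $\calO(n^2)$;
    \item\label{itm:1var} a connected $3$-augmentation, in time $\calO(n)$;
    \item\label{itm:2fix} a $2$-connected $3$-augmentation extending~$\calE$, in time $\calO(n^2)$;
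    \item\label{itm:2var} a $2$-connected $3$-augmentation, in time $\calO(n^2)$.
\end{enumerate}
In contrast,
\begin{enumerate}
    \setcounter{enumi}{4}
    \item\label{itm:3var} deciding the existence of a $3$-connected $3$-augmentation is \NP-complete, also for connected~$G$.
\end{enumerate}
\end{theorem}

This is the main theorem of~\cite{GJU24}, except that Statement~\ref{itm:2fix} is stronger: the bound there is $\calO(n^4)$ unless $G$ is connected.
The proof is shorter for four reasons.
\begin{itemize}
    \item One criterion (\cref{lem:criterion}) underlies Statements~\ref{itm:1fix}--\ref{itm:2var}. It covers bridges, vertices of small degree, parallel edges and disconnected inputs at once.
    \item For Statement~\ref{itm:2var}, which takes up the largest part of~\cite{GJU24}, we pass to a list version of the problem. This version is closed under splitting at a $2$-edge-cut (\cref{lem:split}). So we need no SPQR-trees, no inner augmentations, and none of the seven gadgets that simulate label sets.
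    \item In all our factor problems, each vertex permits all even or all odd degrees. Such problems are solved in a few lines (\cref{lem:factor}), without the algorithms of Cornu\'ejols~\cite{Cornuejols} and Seb\H{o}~\cite{Sebo}.
    \item The hardness reduction takes place in the dual graph. There are no corridors to route, and $3$-connectivity comes from triangulating.
\end{itemize}
Besides textbook facts on plane graphs and bipartite matching, we rely only on the \NP-hardness of \textsc{Planar-3SAT}.

\subparagraph*{Previous Results.}
The only earlier proof we know is that of~\cite{GJU24}, with Statement~\ref{itm:2var} going back to~\cite{GJU22}, and we keep several of its ideas.
These are the use of one new vertex per face, its expansion into a prism (their \emph{wheel-extension}), and factors of the vertex-face incidence graph.
Our recursion is still a dynamic program over small separations, and our lists carry the same information as their symmetric label sets.
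The argument for membership in \NP{} is theirs, and so is the idea of deriving hardness from pendant edges on a subdivided $3$-connected graph.
Assigning missing edges to faces appears earlier in the work of Hartmann, Rollin and Rutter~\cite{HRR}, who do not allow new vertices.
For recent work on augmenting plane graphs without degree constraints, see~\cite{DKM}.

\Cref{lem:factor} is a special case of Seb\H{o}'s result on antifactors~\cite{Sebo}, a topic begun by Lov\'asz~\cite{Lovasz}; we only point out that this case is easy.
Encoding truth values by degree-$3$ vertices that must be sources or sinks is a known device for orientation problems~\cite{Horiyama,Abel}.
The orientations in \cref{sec:hardness} correspond to decompositions into stars with at least three edges, which are known to be hard to find in general graphs; see the account in~\cite{HJ}.

\section{Preliminaries}
\label{sec:preliminaries}

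Graphs may have parallel edges but no loops.
For simple inputs, all $3$-augmentations produced by our algorithms are simple.
A \emph{cut} is a partition of the vertices into two non-empty \emph{sides}, and its \emph{size} is the number of edges between them.
A graph is \emph{$k$-edge-connected} if it has no cut of size less than~$k$.
For cubic graphs and $k \leq 3$ this is the same as being $k$-connected, so we only work with edges.

We draw graphs on the sphere, since a prescribed outer face can be restored afterwards.
Embeddings and bridges can be computed in linear time~\cite{CNAO,Tarjan}.
In a $2$-edge-connected plane graph every edge borders two different faces, and two edges form a cut exactly if they border the same two faces.
By Whitney's Theorem~\cite{Whitney}, a subdivision of a $3$-edge-connected planar cubic graph has the same facial cycles in all embeddings.
(For three parallel edges this is obvious, and all other such cubic graphs are simple and $3$-connected.)

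\subparagraph*{New Vertices.}
The degrees of new vertices can be repaired at the end, as in~\cite{GJU24}.

\begin{lemma}\label{lem:prism}
Let $k \in \{1,2,3\}$ and let $H$ be a $k$-edge-connected plane supergraph of~$G$ in which all vertices of~$G$ have degree~$3$.
In linear time we can turn $H$ into a $k$-connected $3$-augmentation of~$G$ without changing the embedding of~$G$.
\end{lemma}

\begin{proof}
Treat the new vertices one by one.
For a new vertex~$w$ of degree~$d$, take the prism $C_{d+2} \mathbin{\square} K_2$ and subdivide $d$ edges of its outer $(d+2)$-cycle once each.
Put it in place of~$w$, attaching the edges of~$w$ to the subdivision vertices in cyclic order.

Suppose that now a minimum cut has size less than~$k$.
The prism is $3$-edge-connected, so its original vertices lie on one side.
A subdivision vertex on the other side would not be alone there, having degree~$3$, and moving it across would give a smaller cut.
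Hence the subdivided prism lies on one side, and the cut existed before the replacement, a contradiction.
\end{proof}

\subparagraph*{Factors and Parity.}
Let each vertex~$x$ of a graph~$A$ have a \emph{list} $L(x)$ of integers.
An \emph{$L$-factor} is a set $F \subseteq E(A)$ with $\deg_F(x) \in L(x)$ for all~$x$.
All congruences below are modulo~$2$.
We start with the standard construction of $T$-joins.

\begin{observation}\label{obs:parity}
Let $A$ be connected, $r \in V(A)$ and $p \colon V(A) \to \mathbb{Z}$.
In linear time we can find $F \subseteq E(A)$ with $\deg_F(x) \equiv p(x)$ for all $x \neq r$.
For any such~$F$, we have $\deg_F(r) \equiv p(r)$ if and only if $\sum_x p(x)$ is even.
\end{observation}

\begin{proof}
Root a spanning tree at~$r$.
Working upwards from the leaves, use the parent edge of each vertex to correct its parity.
The last assertion holds because degree sums are even.
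\end{proof}

\begin{lemma}\label{lem:factor}
Let $A$ have $N$ vertices and edges in total.
If each $L(x)$ contains all even or all odd numbers in $\{0,\dots,\deg_A(x)\}$, then in time $\calO(N^2)$ we can find an $L$-factor or see that there is none.
\end{lemma}

\begin{proof}
We may assume that $A$ is connected.
Fix for each~$x$ a parity $p(x)$ such that $L(x)$ contains all possible degrees of this parity.
Call $x$ \emph{exceptional} for~$F$ if $\deg_F(x) \not\equiv p(x)$.
Only exceptional vertices can violate their lists.

If an $L$-factor has several exceptional vertices, take its symmetric difference with a shortest path joining two of them.
Afterwards no vertex of the path is exceptional and all other degrees are unchanged, so we still have an $L$-factor.
It thus suffices to search, for each vertex~$r$, for an $L$-factor with no exceptional vertex other than~$r$.

Let $C$ be a component of $A-r$ and let $S$ be a set of edges between $r$ and~$C$.
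By \cref{obs:parity}, we can add edges of~$C$ to~$S$ so that no vertex of~$C$ is exceptional if and only if $|S| \equiv \sum_{x \in V(C)} p(x)$.
So the feasible values of~$|S|$ form an arithmetic progression with difference~$2$.
The components are independent, hence the feasible degrees of~$r$ form such a progression as well, whose ends we get by summation.
We check whether it meets~$L(r)$, and if so, build the factor with \cref{obs:parity}.
This takes time $\calO(N)$ for each~$r$.
\end{proof}

\subparagraph*{Stubs, Blocks and Ports.}
Let $G$ be planar and subcubic, and fix $k \in \{1,2\}$.
We obtain~$G^+$ by attaching $3-\deg_G(v)$ pendant edges to each vertex~$v$.
These edges are the \emph{stubs}, and their new ends are the \emph{tips}.
The \emph{blocks} are the components of~$G$ if $k=1$, and the components of $G$ minus its bridges if $k=2$.
In both cases they are $k$-edge-connected, and they may be single vertices.
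A \emph{port} of a block~$B$ is an edge of~$G^+$ with exactly one end in~$B$.
So a port is a stub or, for $k=2$, a bridge of~$G$.

In an embedding of~$G^+$, a \emph{face of~$B$} is a face of the drawing of $B$ alone, viewed as an open region.
The embedding is \emph{good} if, for every block~$B$,
\begin{center}
each face of~$B$ that contains a vertex of~$G^+$ contains at least $k$ ports of~$B$.
\end{center}

\begin{lemma}\label{lem:criterion}
An embedding~$\calE$ of~$G$ extends to a $k$-connected $3$-augmentation if and only if it extends to a good embedding of~$G^+$.
The former can be computed from the latter in linear time.
\end{lemma}

\begin{proof}
Given a $k$-connected $3$-augmentation~$H$, draw the stubs as short initial segments of the new edges.
Let $\varphi$ be a face of a block~$B$ that contains a vertex of~$G^+$.
If $\varphi$ contains vertices of~$H$, then these are joined to~$B$ by at least $k$ edges, each giving a port in~$\varphi$.
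Otherwise $\varphi$ contains a new edge with both ends in~$B$, which gives two ports.

Conversely, take a good embedding.
Deleting bridges merges no faces, so we identify the faces of~$G$ with those of the union of all blocks.
In each such face~$f$ that contains tips, merge these tips into one vertex~$h_f$.
By \cref{lem:prism} it suffices to show that the resulting plane graph has no cut of size less than~$k$.
Suppose it has one.
This cut splits no block.

We claim that for each face~$f$ of~$G$, the blocks incident to~$f$ and the vertex~$h_f$ (if present) all lie on one side.
Suppose not, and let $B$ be any block incident to~$f$.
The face~$\varphi$ of~$B$ that contains~$f$ then contains a tip or another block, and hence at least $k$ ports of~$B$.
These ports lie in~$f$: as $B$ is connected and disjoint from the other blocks, $\varphi$ and~$f$ coincide near~$B$.
Now choose a side not containing~$h_f$, and let $\calX \neq \emptyset$ be the set of blocks incident to~$f$ on that side.
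Each of their ports in~$f$ crosses the cut, unless it joins two blocks of~$\calX$.
For $k=1$ no edge joins two blocks, so some edge crosses the cut.
For $k=2$ the bridges form a forest on the blocks, so at least $2|\calX| - 2(|\calX|-1) = 2$ edges cross it.
This contradiction proves the claim.

Faces that share an edge are incident to a common block, and the dual of~$G$ is connected.
So by the claim all vertices lie on one side, which is absurd.
\end{proof}

\section{Connected and 2-Connected 3-Augmentations for a Fixed Embedding}
\label{sec:fixed}

When $\calE$ is given, it remains to choose a face for each stub.
We reduce this to bipartite matching, which proves Statements~\ref{itm:1fix} and~\ref{itm:2fix} of \cref{thm:main}.

\begin{theorem}\label{thm:fixed}
For $k \in \{1,2\}$, time $\calO(n^2)$ suffices to find a $k$-connected $3$-augmentation of~$G$ extending~$\calE$, or to see that there is none.
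\end{theorem}

\begin{proof}
Call a face~$\varphi$ of a block~$B$ \emph{occupied} if it contains a vertex of~$G$, and \emph{empty} otherwise.
If $\varphi$ is occupied and $c$ ports of~$B$ already lie in it as edges of~$G$, let $d(\varphi) = \max\{0,k-c\}$.
By \cref{lem:criterion}, we have to assign the stubs of each block~$B$ to incident faces of~$B$ such that
\begin{itemize}
    \item each occupied face~$\varphi$ receives at least $d(\varphi)$ stubs, and
    \item if $k=2$, no empty face receives exactly one stub.
\end{itemize}
These tasks are independent for different blocks, and each is set up in time $\calO(n)$.
It suffices to solve the task for an $m$-vertex block in time $\calO(m^2)$.
If $m=1$, the only face contains all three ports and there is nothing to do.

For $k=1$ we have to match the occupied faces to distinct incident stubs.
Each stub is incident to at most two faces, so augmenting paths solve this in time $\calO(m^2)$.

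For $k=2$ each stub is incident to exactly two faces.
Call it \emph{spare} if at least one of them is occupied.
Let $A$ be the bipartite incidence graph of the empty faces and the non-spare stubs.
Give each stub the list~$\{1\}$, and let each face permit all degrees except~$1$.
Using \cref{lem:factor}, we find the \emph{deficient} components of~$A$, that is, those without an $L$-factor.

\begin{claim}\label{claim:matching}
The required assignment exists if and only if we can select distinct spare stubs such that each occupied face~$\varphi$ gets $d(\varphi)$ incident ones, and each deficient component gets one that is incident to one of its faces.
\end{claim}

\begin{claimproof}
Necessity is clear, as a deficient component cannot manage with its own stubs alone.
For sufficiency, give the occupied faces their selected stubs, and put every unselected spare stub into an incident occupied face.
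In each non-deficient component use an $L$-factor.
For a deficient component~$K$, put its selected stub into an incident face~$r$ of~$K$.
By \cref{obs:parity}, some edge set of~$K$ gives every stub odd degree, hence degree~$1$, and every face other than~$r$ even degree.
This is not an $L$-factor, so $r$ has degree~$1$.
Together with the selected stub, $r$ receives two stubs.
\end{claimproof}

The selection in Claim~\ref{claim:matching} is again a bipartite matching problem of size $\calO(m)$.
\end{proof}

\section{Connected and 2-Connected 3-Augmentations for a Variable Embedding}
\label{sec:variable}

We turn to Statements~\ref{itm:1var} and~\ref{itm:2var} of \cref{thm:main}.
Once more the blocks can be treated separately.

\begin{proposition}\label{prop:blocks}
For $k \in \{1,2\}$, the graph $G$ has a $k$-connected $3$-augmentation if and only if
\begin{enumerate}[(i)]
    \item $G$ is connected or has no cubic component, and
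    \item each block has an embedding and an assignment of its ports to incident faces in which every face receives no port or at least $k$ ports.
\end{enumerate}
Given the data in (ii), the augmentation can be computed in linear time.
\end{proposition}

\begin{proof}
Condition~(i) is clearly necessary, and (ii) is necessary by \cref{lem:criterion}.

Conversely, in each component of~$G^+$ the ports join the blocks and tips in the pattern of a tree.
So the embeddings from~(ii) combine to an embedding of the component with every port in its assigned faces.
If there are several components, each has a tip by~(i), and we draw them side by side so that each has a tip on their common face.

Suppose a face~$\varphi$ of a block~$B$ contains a vertex of~$G^+$.
Then it contains one from the component of~$B$.
Indeed, if $\varphi$ contains another component, then it contains the common face and the tips on it.
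A path from this vertex to~$B$ shows that $\varphi$ contains a port of~$B$, and hence at least~$k$ ports.
So the embedding is good and \cref{lem:criterion} applies.
\end{proof}

For $k=1$, every embedding and assignment satisfies~(ii).
This proves Statement~\ref{itm:1var}.

\subparagraph*{Lists.}
Now let $k=2$.
A single vertex satisfies~(ii).
Every other block has one port at each of its degree-$2$ vertices, and no further ports.
We generalize~(ii) by letting such a vertex choose none, one or both of its faces.

An \emph{instance} is a $2$-edge-connected planar subcubic graph~$B$ on at least two vertices, with a list $L(v) \subseteq \{0,1,2\}$ for each vertex~$v$ of degree~$2$.
A \emph{solution} is an embedding of~$B$ in which each such~$v$ \emph{marks} a subset of its two faces, so that the size of this subset lies in~$L(v)$ and no face is marked exactly once.
Condition~(ii) is the case where all lists are~$\{1\}$.

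\subparagraph*{Splitting at a Cut.}
A cut $(X,Y)$ of~$B$ is \emph{proper} if it has size~$2$ and $|X|,|Y| \geq 2$.
Both sides are then connected, since $B$ is $2$-edge-connected.
Let $B_X$ arise from~$B$ by contracting~$Y$ to a vertex~$y$, and $B_Y$ by contracting $X$ to a vertex~$x$.
These are smaller $2$-edge-connected planar subcubic graphs in which $y$ and~$x$ have degree~$2$.
The other degree-$2$ vertices keep their lists.

\begin{lemma}\label{lem:split}
The instance~$B$ has a solution if and only if, for some $j \in \{0,1,2\}$, both $B_X$ with $L(y)=\{j\}$ and $B_Y$ with $L(x)=\{j\}$ have one.
Two such solutions can be combined in linear time.
\end{lemma}

\begin{proof}
For all integers $a,b \geq 0$ we have
\begin{equation}\label{eq:split}
    a+b \neq 1 \quad\Longleftrightarrow\quad a+t \neq 1 \text{ and } b+t \neq 1 \text{ for some } t \in \{0,1\}.
\end{equation}
Indeed, if $a+b \neq 1$, take $t=1$ when $a$ and $b$ are both positive and $t=0$ otherwise.
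If $\{a,b\}=\{0,1\}$, both values of~$t$ fail.

A solution of~$B$ yields embeddings of $B_X$ and~$B_Y$ by contraction.
Each of the two faces along the cut edges gives one face at~$y$ and one face at~$x$.
Every other face survives, with its marks, in exactly one of the two graphs.
If a face along the cut edges has $a$ marks from~$X$ and $b$ marks from~$Y$, choose $t$ by~\eqref{eq:split}, and let $y$ and~$x$ mark their copies of this face exactly if $t=1$.
This gives two solutions in which $y$ and~$x$ mark equally many faces.

Conversely, take two such solutions.
Remove a small disk around $y$ from one sphere and around $x$ from the other.
Glue the remainders along their boundaries so that the two halves of each cut edge meet.
This embeds~$B$ and merges each face at~$y$ with a face at~$x$.
Both pairings of these faces are possible, as we may reflect one sphere.
Since $y$ and~$x$ mark equally many faces, we can pair the faces marked by~$y$ with those marked by~$x$.
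By~\eqref{eq:split}, neither merged face has exactly one mark from $X \cup Y$.
\end{proof}

\begin{lemma}\label{lem:prime}
An $m$-vertex instance without a proper cut can be solved in time $\calO(m^2)$.
\end{lemma}

\begin{proof}
Either $B$ is a cycle, or it is a subdivision of a $2$-edge-connected cubic graph.
In the latter case the cubic graph is even $3$-edge-connected, because a cut of size~$2$ in it has at least two vertices on each side and so yields a proper cut of~$B$.
In both cases all embeddings of~$B$ have the same faces, and we fix any one.

We now need an $L$-factor in the incidence graph of degree-$2$ vertices and faces, where faces permit all degrees except~$1$.
If some list is empty, there is none.
A vertex with list $\{0\}$ or~$\{2\}$ has no choice.
We delete it, and for~$\{2\}$ we lower the forbidden degree of both its faces by one.
Every remaining list of a vertex contains $1$ or contains both $0$ and~$2$, and every face forbids at most one degree.
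Hence \cref{lem:factor} applies.
\end{proof}

\subparagraph*{The Algorithm.}
Applying the next proposition to each block, with all lists equal to~$\{1\}$, and then using \cref{prop:blocks} proves Statement~\ref{itm:2var}.

\begin{proposition}\label{prop:recursion}
For an $m$-vertex instance~$B$, time $\calO(m^2)$ suffices to find a solution or to see that there is none.
\end{proposition}

\begin{proof}
If $B$ is cubic, any embedding is a solution.
Otherwise fix a degree-$2$ vertex~$r$.
The following procedure $\textsc{Solve}(B,r)$ returns, for each $j \in \{0,1,2\}$, a solution of~$B$ with $L(r)$ replaced by~$\{j\}$, if there is one.
This clearly suffices.
\begin{enumerate}
    \item If $B$ has no proper cut, apply \cref{lem:prime} three times and return the results.
    \item Otherwise take a proper cut $(X,Y)$ with $r \in Y$. Call $\textsc{Solve}(B_X,y)$, and let $L(x)$ be the set of values for which it returns a solution.
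    \item Call $\textsc{Solve}(B_Y,r)$ with this list at~$x$. Combine each returned solution with the solution of~$B_X$ in which $y$ marks as many faces as $x$ does.
\end{enumerate}
The procedure is correct by \cref{lem:split}.

A proper cut can be found in linear time.
A cut of size~$2$ is proper exactly if its edges are disjoint: if they share $v \in X$, then at most one edge leaves $X \setminus \{v\}$, so $X=\{v\}$.
We therefore embed~$B$ arbitrarily, bucket-sort the edges by their pairs of faces, and look for two disjoint edges in one bucket.
This is linear because an edge meets at most four others.

In every split, $|V(B_X)|-2$ and $|V(B_Y)|-2$ are positive and add up to $|V(B)|-2$.
So there are fewer than $m$ splits, each costing $\calO(m)$, and the instances given to \cref{lem:prime} have at most $3m$ vertices in total.
The running time is $\calO(m^2)$.
\end{proof}

\section{\texorpdfstring{\NP}{NP}-Completeness for 3-Connected 3-Augmentations}
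\label{sec:hardness}

It remains to prove Statement~\ref{itm:3var} of \cref{thm:main}.
Choosing one of the two faces at an edge means orienting its dual edge, so we begin with orientations.
Call an orientation \emph{valid} if no vertex has in-degree $1$ or~$2$.

\begin{lemma}\label{lem:orientation}
It is \NP-hard to decide whether a simple planar graph has a valid orientation.
\end{lemma}

\begin{proof}
Satisfiability is \NP-hard for $3$-CNF formulas with planar variable-clause incidence graph~\cite{Lichtenstein}.
We may assume that no variable occurs twice in a clause.
Embed the incidence graph and modify it as follows.
\begin{itemize}
    \item Replace each variable~$z$ with $d \geq 1$ occurrences by a cycle of length~$4d$ whose vertices are labeled alternately $z$ and~$\neg z$. Reattach the $d$ edges, in their cyclic order, to distinct vertices of the cycle, each labeled with the literal that occurs in the respective clause.
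    \item Give each cycle vertex that still has degree~$2$ a new neighbor, and attach three leaves to this neighbor.
    \item Attach two leaves to each clause.
\end{itemize}
The result is simple and planar.
In a valid orientation every leaf is a source.
Given this, the new neighbors impose no condition, and a clause requires precisely that some edge enters it from a cycle.
Each cycle vertex has degree~$3$, so it has to be a source or a sink, and sources and sinks alternate along the cycle.
Thus the cycle of~$z$ has exactly two states: its sources are the vertices labeled~$z$, or those labeled~$\neg z$.
Reading the label of the sources as the true literal, we see that valid orientations correspond to satisfying assignments.
\end{proof}

\begin{theorem}\label{thm:hardness}
The existence of a $3$-connected $3$-augmentation is in \NP{} for all planar subcubic graphs, and \NP-hard for connected ones.
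\end{theorem}

\begin{proof}
If $H$ is a $3$-connected $3$-augmentation of an $n$-vertex graph~$G$, contract each component of $H-V(G)$ to a vertex.
We get a $3$-edge-connected planar supergraph of~$G$ with at most $3n$ edges in which all vertices of~$G$ have degree~$3$.
By \cref{lem:prism}, any such graph is a certificate.

For hardness, let $D$ be a simple planar graph on at least four vertices.
Add edges to get a simple triangulation, and let $R$ be its dual.
Then $R$ is cubic and $3$-edge-connected, and its faces are the vertices of~$D$.
For each edge~$e$ of~$D$, subdivide its dual edge once and attach a leaf~$\ell_e$ to the subdivision vertex.
The resulting graph~$G$ is simple, connected, planar and subcubic.
By \cref{lem:orientation}, it suffices to show that $G$ has a $3$-connected $3$-augmentation if and only if $D$ has a valid orientation.

Let $H$ be such an augmentation, embedded arbitrarily.
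By Whitney's Theorem, the faces of the subdivided~$R$ are still the vertices of~$D$.
Orient each edge~$e$ of~$D$ towards the face containing~$\ell_e$.
If a face~$f$ has positive in-degree, the vertices of~$H$ inside~$f$ form one side of a cut.
All vertices on the boundary of~$f$ have degree~$3$ already in~$G$, so only the pendant edges of~$G$ in~$f$ cross this cut.
Hence $f$ has in-degree at least~$3$.

Conversely, given a valid orientation, draw each~$\ell_e$ into the face to which $e$ points.
A face that contains leaves contains at least three, and we join them by a cycle in the order given by the boundary.
This yields a $3$-augmentation~$H$.
Suppose that $H$ has a cut of size at most~$2$.
As $R$ is $3$-edge-connected, $V(R)$ lies on one side.
Each~$\ell_e$ has three edge-disjoint paths to~$V(R)$, through its own pendant edge and through those of its two neighbors on the cycle, because these pendant edges lead to three different edges of~$R$.
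So all $\ell_e$ lie on the same side as~$V(R)$.
Then so does each subdivision vertex, since its three neighbors do.
The other side is empty, a contradiction.
\end{proof}

\section{Discussion and Open Problems}
\label{sec:discussion}

The proofs show why the complexity changes between $k=2$ and $k=3$.
For $k=2$ a face may receive any number of edges in $\{0,2,3,\dots\}$.
This set contains all even numbers, so \cref{lem:factor} applies.
For the graphs in \cref{sec:hardness} the set is $\{0,3,4,\dots\}$, and it can force three edges to act in unison.

As in~\cite{GJU24}, the hard instances have bridges, and the difficulty lies in choosing their embedding.
We therefore do not settle the two cases left open there, namely $k=3$ with a fixed embedding and $k=3$ with a $2$-connected input.
We also ask whether Statement~\ref{itm:2var} of \cref{thm:main} holds with linear running time.

\end{document}
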